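\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Rdb}{{\mathbb R}}
\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\bop}{\beta_{\rm op}}

\begin{document}

\title[Bounded versus contractive approximate identities]{When can a bounded approximate identity be made contractive?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We settle the problem of whether a bounded approximate identity (bai) can always be replaced by a contractive one (cai) after an equivalent renorming, both for operator algebras and for Banach algebras. First we prove that an operator algebra with a countable bai is isomorphic to an operator algebra with a cai iff it is similar to one, and iff it has an unconditional approximate identity. We then show that the James algebra $J_p$, for $1<p<\infty$, is isomorphic to an operator algebra, and that the infimum of the bounds of approximate identities in such realizations is exactly $\sec(\pi/2p)$. Finally, for each $C>1$ we construct a commutative semisimple operator algebra of density $\aleph_1$ with a bai of bound $C$, for which no equivalent Banach algebra norm lowers the bound. Thus the countability hypothesis in the renorming theorem of Dixon and Sinclair cannot be removed.
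\end{abstract}

\maketitle

\section{Introduction}

By an {\em operator algebra} we mean a norm closed algebra of bounded operators on a complex Hilbert space $H$. Approximate identities are two-sided, and we abbreviate `bounded approximate identity' to {\em bai} and `contractive approximate identity' to {\em cai}.

A Banach algebra with an identity has an equivalent algebra norm in which the identity has norm $1$. If it is an operator algebra, this can be arranged by a similarity. Is the same true of a bai? In 1978 Dixon \cite{Dix} and Sinclair \cite{Sin} showed that a separable Banach algebra with a bai has an equivalent algebra norm for which it has a cai; a countable bai is enough (see also \cite{DW,SinB}). This leaves two problems which, to our knowledge, have remained open. One is whether countability is needed. The other is whether, for an operator algebra, the new norm can again be taken to be an operator algebra norm. The second problem matters because much of the structure theory of nonselfadjoint operator algebras assumes a cai, and uses the bound $1$ in an essential way. This is so for the theory of $M$-ideals \cite[Section 4.8]{BLM}, for hereditary subalgebras and open projections \cite{BHN}, and for real positivity \cite{Read,BRI}. The Dixon--Sinclair renorming need not produce an operator algebra, so it gives no access to these results.

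We show that both problems have negative answers, and we determine which operator algebras with a countable bai can be renormed. For a Banach algebra $A$ with a bai, let $\beta(A)$ be the infimum of the numbers $C$ such that some Banach algebra isomorphic to $A$ has an approximate identity bounded by $C$. Define $\bop(A)$ in the same way, allowing only operator algebras. Here and below an {\em isomorphism} is a bicontinuous algebra isomorphism; it is not assumed to be completely bounded.

Section \ref{sim} contains the positive result. If $A \subset B(H)$ has a countable bai, then $A$ is isomorphic to an operator algebra with a cai iff $SAS^{-1}$ has a cai for some invertible $S \in B(H)$. This happens iff the identity of $A^{**}$ is the weak* sum of a weakly unconditionally Cauchy series in $A$. In Sections \ref{jam} and \ref{best} we show that the condition fails for some classical algebras. It is well known that $\ell^p$, with the pointwise product, is isomorphic to an operator algebra (see \cite[Chapter 5]{BLM}). We prove that so is the algebra of functions of bounded $p$-variation on any totally ordered set, for $1<p<\infty$. In particular this applies to James' quasi-reflexive space $J_p$ \cite{Jam}, which for $p=2$ was studied as a Banach algebra by Andrew and Green \cite{AG}. We find that
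$$\bop(J_p) = \sec \frac{\pi}{2p}, \qquad \text{whereas} \qquad \beta(J_p) = 1 .$$
Thus $\bop(J_2) = \sqrt{2}$, and $\bop$ takes every value in $[1,\infty)$ on separable commutative semisimple operator algebras. In Section \ref{nons} we solve the first problem. For each $C>1$ we exhibit a commutative semisimple operator algebra with $\beta(A) = C$, whose density is the smallest possible, namely $\aleph_1$.

The rest of this section fixes conventions and records two facts about roots. Algebras are complex and nonzero, and an algebra norm is submultiplicative. An approximate identity is {\em countable} if it is a sequence. If an operator algebra $A$ has a bai then $A^{**}$ has an identity, and every bai converges weak* to it (see \cite[Section 2.5]{BLM}). A series $\sum_n x_n$ in a Banach space is {\em weakly unconditionally Cauchy} (or {\em wuC}) if there is a constant $K$ with
\begin{equation} \label{wuc}
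\Big\Vert \sum_{n=1}^N \lambda_n x_n \Big\Vert \leq K, \qquad N \in \Ndb, \; \lambda_n \in \Cdb, \; |\lambda_n| \leq 1 .
\end{equation}
We call an approximate identity $(e_n)_{n \geq 1}$ {\em $K$-unconditional}, or simply {\em unconditional}, if (\ref{wuc}) holds for $x_n = e_n - e_{n-1}$, where $e_0 = 0$. Then $\Vert e_n \Vert \leq K$, so that $K \geq 1$, and every subsequence of $(e_n)$ is also $K$-unconditional.

An operator $x$ is {\em accretive} if $x + x^* \geq 0$. Such $x$ has principal powers $x^\alpha$, and by \cite[Lemma 3.3]{BRIII} and scaling,
\begin{equation} \label{root}
\Vert x^\alpha \Vert \leq \frac{\sin (\pi \alpha)}{\pi \alpha (1-\alpha)} \, \Vert x \Vert^\alpha \leq 2 \Vert x \Vert^\alpha , \qquad 0 < \alpha < 1 .
\end{equation}
If $\Vert 1 - 2x \Vert \leq 1$ then $x$ is accretive, and $x^\alpha$ is obtained by applying the disk algebra function $((1-\zeta)/2)^\alpha$ to the contraction $1-2x$. Hence linear combinations of roots of $x$ can be estimated by von Neumann's inequality, as in \cite[Lemma 1.1]{BRIII}. We use this together with the following consequence of Read's theorem \cite{Read}, proved in \cite[Corollary 2.18]{BRI}: a separable operator algebra with a cai contains an element $x$ such that $\Vert 1 - 2x \Vert \leq 1$ and $(x^{1/n})$ is a cai. Here $1$ is the identity of the unitization if the algebra has no identity.

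\begin{lemma} \label{unc}
If an operator algebra $B$ has a cai, and also has a countable bai, then $B$ has a $4$-unconditional cai.
\end{lemma}

\begin{proof}
Let $(v_m)$ be a countable bai. By repeatedly adjoining countably many terms of a cai, we obtain a separable closed subalgebra $B_0$ which has a cai and contains every $v_m$. Choose $x \in B_0$ as above, and set $e_n = x^{1/n}$. Since $e_n v_m \to v_m$ and $v_m e_n \to v_m$ for each $m$, the sequence $(e_n)$ is a cai for $B$. If $|\lambda_n| \leq 1$ then von Neumann's inequality gives
$$\Big\Vert \sum_{n=1}^N \lambda_n (e_n - e_{n-1}) \Big\Vert \leq \sup_{|1-2z| \leq 1} \Big( |z| + \sum_{n \geq 2} |z^{1/n} - z^{1/(n-1)}| \Big) .$$
A nonzero $z$ in this disk equals $e^{-u-iv}$ with $u \geq 0$ and $|v| \leq \frac{\pi}{2}$. The last sum is at most the length of the curve $t \mapsto z^t$, $0 \leq t \leq 1$. This length is $\int_0^1 |u+iv| \, e^{-tu} \, dt \leq 1 + \frac{\pi}{2}$, and $2 + \frac{\pi}{2} < 4$.
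\end{proof}

\section{Unconditional approximate identities and similarity} \label{sim}

The similarity below comes from a square function. This way of renorming a Hilbert space is familiar for unconditional decompositions, and for semigroups with a bounded $H^\infty$ calculus (see e.g.\ \cite{LM}). In our setting the differences $e_n - e_{n-1}$ are not idempotent and need not commute, and we remove the resulting errors by taking averages.

\begin{proposition} \label{simp}
Suppose that an operator algebra $A \subset B(H)$ has a $K$-unconditional approximate identity. Then there is an invertible $S \in B(H)$, with $\Vert S \Vert \Vert S^{-1} \Vert \leq 18 K^2$, such that $SAS^{-1}$ has a cai.
\end{proposition}

\begin{proof}
Let $(e_n)$ be the approximate identity. After passing to a subsequence we may suppose that $\Vert e_n e_m - e_m \Vert$ and $\Vert e_m e_n - e_m \Vert$ are at most $2^{-n}/48$ whenever $m<n$. Put $d_n = e_n - e_{n-1}$, so that $\Vert d_n \Vert \leq K$. If $n \geq m+2$ then, on expanding the products, we see that $\Vert d_n d_m \Vert$ and $\Vert d_m d_n \Vert$ are at most $2^{-n}/8$. Therefore
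\begin{equation} \label{far}
\sum_{|n-m| \geq 2} \Vert d_n d_m \Vert \leq \frac{1}{4} \sum_{n \geq 1} n 2^{-n} = \frac{1}{2} .
\end{equation}
Averaging $\Vert \sum_{n \leq N} \pm d_n \xi \Vert^2$ over all choices of signs, and doing the same for the adjoints, we obtain
\begin{equation} \label{sq}
\sum_n \Vert d_n \xi \Vert^2 \leq K^2 \Vert \xi \Vert^2 , \qquad \sum_n \Vert d_n^* \xi \Vert^2 \leq K^2 \Vert \xi \Vert^2 , \qquad \xi \in H .
\end{equation}
The first inequality holds also for the differences of any subsequence of $(e_n)$, which forces $(e_n \xi)$ to be Cauchy. So $e_n$ converges strongly to an operator $P$ with $\Vert P \Vert \leq K$. We have $Pa = a$ for $a \in A$. Hence $P^2 = P$, and $e_n^2 \to P$ strongly.

Define a Hilbertian seminorm on $H$ by
$$|\xi|^2 = \Vert (1-P) \xi \Vert^2 + \sum_n \Vert d_n \xi \Vert^2 .$$
By (\ref{sq}) we have $|\xi| \leq \sqrt{5} K \Vert \xi \Vert$. For a lower bound, write
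$$\langle e_N^2 \xi , \eta \rangle = \sum_{n,m \leq N} \langle d_m \xi , d_n^* \eta \rangle .$$
The terms with $|n-m| \leq 1$ contribute at most $3K |\xi| \Vert \eta \Vert$ in modulus, by Cauchy--Schwarz and (\ref{sq}). The others contribute at most $\frac{1}{2} \Vert \xi \Vert \Vert \eta \Vert$, by (\ref{far}). Letting $N \to \infty$ gives $\Vert P \xi \Vert \leq 3K |\xi| + \frac{1}{2} \Vert \xi \Vert$. Since $\Vert (1-P) \xi \Vert \leq |\xi|$, it follows that
$$\Vert \xi \Vert \leq 2 (1+3K) |\xi| \leq 8K |\xi| .$$
Thus $|\xi| = \Vert S \xi \Vert$ for a positive invertible $S$, and $\Vert S \Vert \Vert S^{-1} \Vert \leq 8 \sqrt{5} K^2 \leq 18 K^2$.

The averages $u_N = \frac{1}{N} (e_1 + \cdots + e_N)$ form an approximate identity for $A$. We have $u_N = \sum_m \lambda_m d_m$, where $\lambda_m = \max \{ 0 , 1 - \frac{m-1}{N} \}$. Since $\sum_m d_n d_m = d_n$ in norm,
\begin{equation} \label{dnu}
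d_n u_N \xi = \lambda_n d_n \xi + \sum_{|m-n| = 1} (\lambda_m - \lambda_n) d_n d_m \xi + \sum_{|m-n| \geq 2} (\lambda_m - \lambda_n) d_n d_m \xi ,
\end{equation}
where the sums are over $m$. Now $|\lambda_m - \lambda_n| \leq \min \{ 1 , |m-n|/N \}$. So by (\ref{far}) and dominated convergence, the double sum
$$\delta_N = \sum_{|m-n| \geq 2} |\lambda_m - \lambda_n| \, \Vert d_n d_m \Vert$$
tends to $0$ as $N \to \infty$. Recall that $(1-P) u_N = 0$. Applying the triangle inequality in $\ell^2(H)$ to (\ref{dnu}), we get
$$|u_N \xi| \leq |\xi| + \frac{2K}{N} |\xi| + \delta_N \Vert \xi \Vert \leq c_N |\xi| , \qquad c_N = 1 + \frac{2K}{N} + 8K \delta_N .$$
As $c_N \to 1$, the operators $c_N^{-1} S u_N S^{-1}$ form a cai for $SAS^{-1}$.
\end{proof}

\begin{theorem} \label{char}
For an operator algebra $A \subset B(H)$ with a countable bai, the following are equivalent:
\begin{itemize}
\item [(i)] $A$ is isomorphic to an operator algebra with a cai,
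\item [(ii)] $A$ is completely isomorphic to an operator algebra with a cai,
\item [(iii)] $SAS^{-1}$ has a cai for some invertible $S \in B(H)$,
\item [(iv)] $A$ has an unconditional approximate identity,
\item [(v)] the identity of $A^{**}$ is the weak* sum of a wuC series in $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). Lemma \ref{unc} gives (i) $\Rightarrow$ (iv), since (iv) is preserved by isomorphisms. Proposition \ref{simp} gives (iv) $\Rightarrow$ (iii). Also (iv) $\Rightarrow$ (v), because a bai converges weak* to the identity of $A^{**}$.

(v) $\Rightarrow$ (iv) \ Let $\sum_j x_j$ be the series, with constant $K$ in (\ref{wuc}) and partial sums $s_k$. Then $s_k a \to a$ and $a s_k \to a$ weakly, for each $a \in A$. Let $(v_m)$ be a countable bai. By Mazur's theorem we can choose integers $0 = k_0 < k_1 < \cdots$, and convex combinations $e_n$ of $\{ s_k : k_{n-1} < k \leq k_n \}$, such that
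$$\Vert e_n v_m - v_m \Vert + \Vert v_m e_n - v_m \Vert < \frac{1}{n} , \qquad m \leq n .$$
Being bounded, $(e_n)$ is then an approximate identity. We have $e_n = \sum_j \mu_{n,j} x_j$ with $\mu_{n,j} \in [0,1]$, where $\mu_{n,j} = 1$ for $j \leq k_{n-1}$ and $\mu_{n,j} = 0$ for $j > k_n$. Set $\mu_{0,j} = 0$. For fixed $j$ the numbers $\mu_{n,j}$ increase with $n$. So if $|\lambda_n| \leq 1$, the coefficient $\sum_{n \leq N} \lambda_n (\mu_{n,j} - \mu_{n-1,j})$ of $x_j$ in $\sum_{n \leq N} \lambda_n (e_n - e_{n-1})$ has modulus at most $1$. Hence $(e_n)$ is $K$-unconditional.
\end{proof}

\begin{corollary} \label{hom}
Let $B$ be an operator algebra with a countable cai, and let $\theta : B \to B(H)$ be a nonzero bounded homomorphism. Then there is an invertible $S$, with $\Vert S \Vert \Vert S^{-1} \Vert \leq 288 \Vert \theta \Vert^2$, such that the closure of $S \theta(B) S^{-1}$ has a cai.
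\end{corollary}

\begin{proof}
By Lemma \ref{unc}, the closure of $\theta(B)$ has a $4 \Vert \theta \Vert$-unconditional approximate identity. Now apply Proposition \ref{simp}.
\end{proof}

{\bf Remarks.} 1) \ If $\theta$ is completely bounded, the existence of a similarity in Corollary \ref{hom} follows from Paulsen's theorem \cite[Theorem 9.1]{Pau}, which makes $\theta$ itself contractive. That argument is not available in general, since bounded homomorphisms of operator algebras need not be similar to contractive ones \cite{Pis}.

\smallskip

2) \ Condition (v) holds whenever the Banach space $A$ has Pe{\l}czy\'nski's property (u), since a countable bai is weakly Cauchy. In the other direction, if $A$ satisfies (v) and has no identity, then the series in (v) does not converge in norm. So $A$ contains a copy of $c_0$, by the Bessaga--Pe{\l}czy\'nski theorem. See \cite{AK} for these notions.

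\section{The James algebras are operator algebras} \label{jam}

Fix $1<p<\infty$. For a complex function $a$ on a totally ordered set $\Lambda$, let
$$\var_p(a) = \sup \Big( \sum_{k=1}^r |a(m_k) - a(n_k)|^p \Big)^{1/p} ,$$
where the supremum is over all finite systems
\begin{equation} \label{sys}
m_1 < n_1 \leq m_2 < n_2 \leq \cdots \leq m_r < n_r
\end{equation}
in $\Lambda$. The functions with $\var_p(a) < \infty$ form a commutative semisimple Banach algebra $V_p(\Lambda)$, with the pointwise product and the norm $\Vert a \Vert_\infty + \var_p(a)$. The {\em James algebra} is the closed ideal $J_p = V_p(\Ndb) \cap c_0$.

If $a \in J_p$ then the $p$-variation of $a$ on $[n,\infty)$ tends to $0$. Otherwise we could concatenate systems (\ref{sys}) to get $\var_p(a) = \infty$. It follows that the indicator functions $\chi_n$ of $\{ 1, \dots, n \}$ form a bai for $J_p$. In particular $J_p$ is separable, and $\beta(J_p) = 1$ by the Dixon--Sinclair theorem.

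We shall represent $V_p(\Lambda)$ on sums of fractional Sobolev spaces and their duals. Put $s = \frac{1}{2p}$, so that $0 < s < \frac{1}{2}$. Let ${\mathcal D}$ be the space of $f \in L^2(\Rdb)$ for which
$$[f]^2 = \iint \frac{|f(x) - f(y)|^2}{|x-y|^{1+2s}} \, dx \, dy$$
is finite, and let $E$ be the Hilbert space obtained by completing $({\mathcal D}, [\, \cdot \,])$. By Plancherel's theorem $[f]^2$ is a constant multiple of $\int |\xi|^{2s} |\hat{f}(\xi)|^2 \, d \xi$, where $\hat{f}(\xi) = \int f(x) e^{-ix \xi} \, dx$.

The Sobolev inequality in its Lorentz space form (see \cite{Pee} or \cite[Theorem 4.1]{FS}) says that
$$\int_0^\infty r^{-2s} f^{\downarrow}(r)^2 \, dr \leq K_1 [f]^2 , \qquad f \in {\mathcal D} .$$
Here $f^{\downarrow}$ is the decreasing rearrangement of $|f|$, and $K_1$ depends only on $p$. Suppose that $W \geq 0$ is measurable, and that $\{ W > t \}$ has measure at most $(b/t)^p$ for all $t>0$. Then $W^{\downarrow}(r) \leq b r^{-2s}$, so the Hardy--Littlewood rearrangement inequality gives
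\begin{equation} \label{sob}
\int W |f|^2 \leq K_1 b \, [f]^2 , \qquad f \in {\mathcal D} .
\end{equation}

By a {\em step function} we mean a right continuous function on $\Rdb$ which is locally constant off a finite set. The next lemma is of a classical type. For multiplier theorems like (1) see Hirschman \cite{Hir} and Strichartz \cite{Str}. The argument for (2) is that of Helson and Szeg\H{o} \cite{HS}, applied to a power weight. We give the proofs because the exact constant in (2) is needed later.

\begin{lemma} \label{mult}
Let $m$ be a step function and $f \in {\mathcal D}$.
\begin{itemize}
\item [(1)] We have $mf \in {\mathcal D}$ and $[mf] \leq (\Vert m \Vert_\infty + K_2 \var_p(m)) \, [f]$, where $K_2$ depends only on $p$.
\item [(2)] If $m$ is the indicator function of $(-\infty,t)$, then $[mf] \leq \sec (\pi s) \, [f]$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) \ The case of constant $m$ is trivial, so by scaling we may suppose that $\var_p(m) = 1$. Let $h(x)$ be the $p$th power of the $p$-variation of $m$ on $(-\infty,x]$. This is a step function increasing from $0$ to $1$, and $|m(x) - m(y)|^p \leq |h(x) - h(y)|$. Let $\mu$ be the probability measure with distribution function $h$, and set
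$$M(x) = \sup_{r>0} \frac{\mu([x-r,x+r])}{r} .$$
Then $|m(x) - m(y)|^p \leq \min \{ 1 , |x-y| M(x) \}$. Since $2s = 1/p$, we obtain
$$W(x) := \int \frac{|m(x) - m(y)|^2}{|x-y|^{1+2s}} \, dy \leq 2 \int_0^\infty \frac{\min \{ 1 , r M(x) \}^{2/p}}{r^{1 + 1/p}} \, dr = 4p \, M(x)^{1/p} .$$
By the weak type inequality for the maximal function, $\{ M > t \}$ has measure at most $6/t$. So (\ref{sob}) applies to $W$ with $b = 24p$. The identity
$$m(x) f(x) - m(y) f(y) = m(y) (f(x) - f(y)) + (m(x) - m(y)) f(x)$$
now gives
$$[mf] \leq \Vert m \Vert_\infty [f] + \Big( \int W |f|^2 \Big)^{1/2} \leq \big( \Vert m \Vert_\infty + (24 p K_1)^{1/2} \big) [f] .$$

(2) \ By translation we may take $t=0$. The functions $f_- = mf$ and $f_+ = f - f_-$ lie in ${\mathcal D}$ by (1). Both $\hat{f}_-$ and the complex conjugate of $\hat{f}_+$ belong to the Hardy space $H^2$ of the upper half plane. So their product $F$ is in $H^1$, and $|\xi|^{2s} F(\xi)$ is integrable. For $\delta > 0$ the function $g_\delta(\xi) = (-i \xi / (1 - i \delta \xi))^{2s}$ is in $H^\infty$, and hence $\int F g_\delta = 0$. On the real line $|g_\delta(\xi)| \leq |\xi|^{2s}$. Letting $\delta \to 0$ yields
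$$\int F(\xi) \, |\xi|^{2s} e^{- i \pi s \, {\rm sgn} \, \xi} \, d \xi = 0 .$$
Since $|1 - \cos(\pi s) e^{\pm i \pi s}| = \sin (\pi s)$, we deduce that
$$\Big| \int F(\xi) |\xi|^{2s} \, d \xi \Big| \leq \sin (\pi s) \int |F(\xi)| |\xi|^{2s} \, d \xi .$$
By Cauchy--Schwarz, the inner product of $f_-$ and $f_+$ in $E$ therefore has modulus at most $\sin(\pi s) [f_-] [f_+]$. Hence
$$[f]^2 \geq [f_-]^2 + [f_+]^2 - 2 \sin (\pi s) [f_-] [f_+] \geq \cos^2 (\pi s) \, [f_-]^2 ,$$
which is (2).
\end{proof}

We write $M_m$ for the bounded operator on $E$ induced by multiplication by a step function $m$. Its Banach space adjoint $M_m^t$ acts on the dual Hilbert space $E^*$.

\begin{theorem} \label{vp}
Let $\Lambda$ be a totally ordered set, $1<p<\infty$, and $\epsilon > 0$. There is an isomorphism $\theta$ of $V_p(\Lambda)$ onto an operator algebra such that
$$\Vert \theta(\chi) \Vert \leq \sec \frac{\pi}{2p} + \epsilon$$
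whenever $\chi$ is the indicator function of an initial segment of $\Lambda$.
\end{theorem}

\begin{proof}
Let $\tau$ consist of a system (\ref{sys}) together with nonzero complex numbers $c_1, \dots, c_r$ satisfying $\sum_k |c_k|^p = 1$. Divide $[0,1)$ into consecutive half open intervals $I_1, \dots, I_r$, where $I_k$ has length $|c_k|^p$. Let $w$ equal $1/c_k$ on $I_k$, and $0$ off $[0,1)$.

For $a \in V_p(\Lambda)$ let $a'$ be the step function which equals $a(m_k)$ on $I_k$, equals $a(m_1)$ on $(-\infty,0)$, and equals $a(m_r)$ on $[1,\infty)$. Define $a''$ in the same way with $n_k$ in place of $m_k$. Each of $a'$ and $a''$ is the composition of $a$ with a nondecreasing map $\Rdb \to \Lambda$. So $a \mapsto a'$ and $a \mapsto a''$ are homomorphisms which increase neither the supremum norm nor the $p$-variation. Put $D(a) = (a' - a'') w$. Then
\begin{equation} \label{der}
D(ab) = a' D(b) + D(a) b'' ,
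\end{equation}
and
$$\int |D(a)|^p = \sum_k |a(m_k) - a(n_k)|^p \leq \var_p(a)^p .$$
By Chebyshev's inequality, (\ref{sob}) applies to $W = |D(a)|$ with $b = \var_p(a)$. By Cauchy--Schwarz it follows that
$$\Big| \int D(a) f g \Big| \leq K_1 \var_p(a) \, [f] [g] , \qquad f, g \in {\mathcal D} .$$
Thus $(B_\tau(a) f)(g) = \int D(a) fg$ defines an operator $B_\tau(a) : E \to E^*$ of norm at most $K_1 \var_p(a)$. Equation (\ref{der}) says that $B_\tau(ab) = M_{a'}^t B_\tau(b) + B_\tau(a) M_{b''}$. Hence, with $\delta = \epsilon / K_1$, the formula
$$\theta_\tau(a) = \left[ \begin{array}{cc} M_{a'}^t & \delta B_\tau(a) \\ 0 & M_{a''} \end{array} \right]$$
defines a homomorphism from the commutative algebra $V_p(\Lambda)$ into $B(E^* \oplus E)$. By Lemma \ref{mult} (1), its norm is bounded independently of $\tau$.

Let $\theta$ be the direct sum of all the $\theta_\tau$ and the diagonal representation on $\ell^2(\Lambda)$. Then $\theta$ is a bounded homomorphism, and $\Vert \theta(a) \Vert \geq \Vert a \Vert_\infty$. To see that $\theta$ is bounded below, fix a smooth compactly supported $f_0$ which equals $1$ on $[0,1]$. Given a nonconstant $a$, choose a system (\ref{sys}) with $a(m_k) \neq a(n_k)$ for all $k$, and
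$$v := \Big( \sum_k |a(m_k) - a(n_k)|^p \Big)^{1/p} \geq \frac{1}{2} \var_p(a) .$$
Take $c_k = (a(m_k) - a(n_k))/v$. For this $\tau$, the function $D(a)$ equals $v$ on $[0,1)$ and $0$ elsewhere. So $(B_\tau(a) f_0)(f_0) = v$, and
$$\Vert \theta(a) \Vert \geq \delta \Vert B_\tau(a) \Vert \geq \frac{\delta}{2 [f_0]^2} \var_p(a) .$$
Thus $\theta$ is an isomorphism onto a closed algebra of operators.

Finally, let $\chi$ be the indicator function of an initial segment. Then $\var_p(\chi) \leq 1$, and each of $\chi'$ and $\chi''$ is $0$, or $1$, or the indicator function of a half line $(-\infty,t)$. By Lemma \ref{mult} (2), $\Vert \theta_\tau(\chi) \Vert \leq \sec (\pi s) + \delta K_1$ for every $\tau$.
\end{proof}

{\bf Remark.} The space $J_p$ has separable bidual, so it contains no copy of $c_0$. Hence Theorem \ref{vp} and Remark 2 after Corollary \ref{hom} already give an operator algebra with a bai which is not isomorphic to an operator algebra with a cai. The next section proves more, and does not use this observation.

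\section{The best bound for the James algebras} \label{best}

We need an upper estimate for a finite basic sequence in Hilbert space in terms of its basis constant. With some exponent $\alpha < 1$, such estimates go back to McCarthy and Schwartz \cite{MS} and to Gurari\u{\i} and Gurari\u{\i} \cite{GG}; see also Nikolski \cite{Nik}. We require the exact exponent, for which we know no published reference, so we include a proof. It uses (\ref{root}) and the following three theorems, each only in finite dimensions.

\begin{itemize}
\item [(A)] (Arveson \cite{Arv}.) Let $Q_1 \leq \cdots \leq Q_n$ be orthogonal projections. The distance from an operator $U$ to the algebra of operators which leave the range of every $Q_k$ invariant is $\max_k \Vert (1 - Q_k) U Q_k \Vert$.
\item [(C)] (Crouzeix \cite{Cro}.) For a matrix $T$ with numerical range $W(T)$, and any matrix valued polynomial $F$, we have $\Vert F(T) \Vert \leq 12 \sup_{w \in W(T)} \Vert F(w) \Vert$.
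\item [(P)] (Paulsen \cite[Theorem 9.1]{Pau}.) If $\Vert F(X) \Vert \leq c \sup_{|w| \leq 1} \Vert F(w) \Vert$ for all matrix valued polynomials $F$, then $VXV^{-1}$ is a contraction for some invertible $V$ with $\Vert V \Vert \Vert V^{-1} \Vert \leq c$.
\end{itemize}
Since $W(T)$ is compact and convex, Runge's theorem extends (C) to functions holomorphic near $W(T)$. Our use of (A) is a matrix version of the Helson--Szeg\H{o} argument.

\begin{lemma} \label{gram}
Let $C>1$ and $\alpha = \frac{2}{\pi} \arccos \frac{1}{C}$. Suppose that $\xi_1, \dots, \xi_n$ are unit vectors in a Hilbert space such that
$$\Big\Vert \sum_{j \leq k} z_j \xi_j \Big\Vert \leq C \Big\Vert \sum_{j \leq n} z_j \xi_j \Big\Vert , \qquad k \leq n , \; z \in \Cdb^n .$$
Then $\Vert \sum_j z_j \xi_j \Vert^2 \leq 192 \, C^2 n^\alpha \sum_j |z_j|^2$ for all $z \in \Cdb^n$.
\end{lemma}

\begin{proof}
The $\xi_j$ are linearly independent, and we may suppose that they span the space. Put $\phi = \pi \alpha / 2$ and $\rho = \sin \phi = (1 - C^{-2})^{1/2}$. Let $X_k$ be the span of $\xi_1, \dots, \xi_k$, and $Y_k$ the span of $\xi_{k+1}, \dots, \xi_n$. Write $P_{X_k}$ and $P_{Y_k}$ for the orthogonal projections onto these spaces. A unit vector in $X_k$ has distance at least $1/C$ from $Y_k$, so $\Vert P_{Y_k} P_{X_k} \Vert \leq \rho$.

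The spaces $X_k$ and $Y_k^\perp$ have dimension $k$ and increase with $k$. So there is a unitary $U$ with $U Y_k^\perp = X_k$ for all $k$, and then $(1 - P_{X_k}) U P_{X_k} = U P_{Y_k} P_{X_k}$. By (A) there is an operator $Z$, leaving each $X_k$ invariant, with $\Vert U - Z \Vert \leq \rho$. The operator $R = U^* Z$ satisfies
$$\Vert 1 - R \Vert \leq \rho , \qquad R X_k \subset Y_k^\perp .$$

Let $T$ be the $n \times n$ matrix with $i$-$j$ entry $\langle R \xi_j , \xi_i \rangle$. It is upper triangular, so its eigenvalues have modulus at most $2$. If $z \in \Cdb^n$ and $\xi = \sum_j z_j \xi_j$, then $\langle Tz , z \rangle = \langle R \xi , \xi \rangle$, and so
\begin{equation} \label{disk}
\big| \langle Tz , z \rangle - \Vert \xi \Vert^2 \big| \leq \rho \Vert \xi \Vert^2 .
\end{equation}
Since $1 - \rho \geq \frac{1}{2} C^{-2}$, this gives $\Vert \xi \Vert^2 \leq 2 C^2 \Vert T \Vert \sum_j |z_j|^2$. It remains to prove that $\Vert T \Vert \leq 96 \, n^\alpha$.

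By (\ref{disk}), $W(T)$ lies in the sector $\{ w \neq 0 : |\arg w| \leq \phi \}$. The principal power $g(w) = w^{1/\alpha}$ maps this sector into the closed right half plane. So $f = (g-1)/(g+1)$ is holomorphic near $W(T)$, with $|f| \leq 1$ on $W(T)$. By (C), the matrix $X = f(T)$ satisfies the hypothesis of (P) with $c = 12$. Let $V$ be as in (P), and set $S = V g(T) V^{-1}$. Then $(S-1)(S+1)^{-1} = VXV^{-1}$ is a contraction, which means that $S$ is accretive.

The eigenvalues of $S$ have modulus at most $L = 2^{1/\alpha}$. Choose an orthonormal basis in which $S$ is upper triangular. The positive matrix $S + S^*$ has diagonal entries at most $2L$, so all of its entries have modulus at most $2L$. Above the diagonal these are the entries of $S$. Hence $\Vert S \Vert \leq 2Ln$.

The spectrum of $S$ misses $(-\infty,0]$, and $g(w)^\alpha = w$ near $W(T)$. So $S^\alpha = VTV^{-1}$ by the holomorphic functional calculus. Now (\ref{root}) gives
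$$\Vert T \Vert \leq 12 \Vert S^\alpha \Vert \leq 24 (2Ln)^\alpha \leq 96 \, n^\alpha ,$$
as required.
\end{proof}

\begin{theorem} \label{sec}
For $1<p<\infty$ we have $\bop(J_p) = \sec \frac{\pi}{2p}$. In particular, $J_p$ is isomorphic to an operator algebra with a bai, but not to an operator algebra with a cai.
\end{theorem}

\begin{proof}
Restricting the isomorphism of Theorem \ref{vp} to $J_p$, and using the bai $(\chi_n)$, shows that $\bop(J_p) \leq \sec \frac{\pi}{2p}$.

Conversely, let $\theta : J_p \to B(H)$ be an isomorphism onto an operator algebra. Let $(v_t)$ be an approximate identity for $J_p$ with $\sup_t \Vert \theta(v_t) \Vert < C$. Then $C>1$, and we must show that $C \geq \sec \frac{\pi}{2p}$.

For each $m$ there is a finitely supported $u$, equal to $1$ on $\{ 1, \dots, m \}$, with $\Vert \theta(u) \Vert < C$. Indeed we may take $u = \chi_N (v_t + \chi_m - v_t \chi_m)$, choosing first $t$ and then $N$ large enough. So we can choose inductively integers $m_k$, with $m_{k+1} \geq m_k + 2$, and elements $u_k \in J_p$ with $\Vert \theta(u_k) \Vert < C$, such that $u_k$ equals $1$ on $[1,m_k]$ and $0$ on $[m_{k+1},\infty)$.

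Let $a_j$ be the indicator function of $\{ m_j \}$. The idempotents $q_j = \theta(a_j)$ have norm at most $3 \Vert \theta \Vert$, and
$$\theta(u_k) q_j = q_j \theta(u_k) = \begin{cases} q_j & \text{if } j \leq k, \\ 0 & \text{if } j > k. \end{cases}$$
Thus for any $\eta_1, \dots, \eta_n \in H$, the nonzero vectors among $q_1 \eta_1, \dots, q_n \eta_n$, once normalized, satisfy the hypothesis of Lemma \ref{gram}. With $\alpha$ as in that lemma we obtain
$$\Big\Vert \sum_{j \leq n} q_j \eta_j \Big\Vert^2 \leq K n^\alpha \sum_{j \leq n} \Vert \eta_j \Vert^2 ,$$
where $K$ does not depend on $n$. That is, the row $[q_1 \, \cdots \, q_n]$ has norm at most $(K n^\alpha)^{1/2}$. The same reasoning applies to $q_j^*$ and $\theta(u_k)^*$, so the column with entries $q_1, \dots, q_n$ has the same bound. The product of this row and this column is $\sum_j q_j^2 = \sum_j q_j$. Therefore
$$\Vert \theta(a_1 + \cdots + a_n) \Vert \leq K n^\alpha .$$
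On the other hand, the pairs $(m_j , m_j + 1)$ show that $\var_p(a_1 + \cdots + a_n) \geq n^{1/p}$. Since $\theta$ is bounded below and $n$ is arbitrary, $\alpha \geq 1/p$. This says that $\arccos \frac{1}{C} \geq \frac{\pi}{2p}$, or $C \geq \sec \frac{\pi}{2p}$.
\end{proof}

\begin{corollary} \label{all}
For every $C \geq 1$ there is a separable commutative semisimple operator algebra $A$ with a bai, such that $\beta(A) = 1$ and $\bop(A) = C$.
\end{corollary}

\begin{proof}
For $C = 1$ take $c_0$. Otherwise $C = \sec \frac{\pi}{2p}$ for some $p \in (1,\infty)$, and we take an operator algebra isomorphic to $J_p$.
\end{proof}

{\bf Remark.} The second half of the proof of Theorem \ref{sec} is valid for $p=1$ too, where it would give $\alpha \geq 1$. This recovers the known fact that the algebra of sequences of bounded variation is not isomorphic to an operator algebra. So the range of $p$ in Theorem \ref{vp} cannot be extended to include $1$. We do not know whether the infimum defining $\bop(J_p)$ is attained.

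\section{A commutative operator algebra with a bai which has no cai in any equivalent algebra norm} \label{nons}

We now allow arbitrary Banach algebra norms. The unit ball of such a norm is a bounded semigroup. So it is enough to build an algebra in which suitable long products of terms of any approximate identity have large norm.

Fix $C>1$, an idempotent $q \in M_2$ of norm $C$, and a set $\Gamma$ of cardinality $\aleph_1$. Let ${\mathcal F}$ be the set of nonempty finite subsets of $\Gamma$, directed by inclusion. For $S \in {\mathcal F}$ let $H_S$ be the tensor product of copies of $\Cdb^2$ indexed by $S$. For $i \in S$ let $q_{S,i}$ act on $H_S$ as $q$ in the $i$th factor and as the identity in the others. For fixed $S$ these are commuting idempotents of norm $C$, and
\begin{equation} \label{prod}
\Big\Vert \prod_{i \in S} q_{S,i} \Big\Vert = C^{|S|} .
\end{equation}
For $F, S \in {\mathcal F}$ define an operator on $H_S$ by
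$$e_{F,S} = \begin{cases} 0 & \text{if } F \cap S = \emptyset, \\ q_{S,i} & \text{if } F \cap S = \{ i \}, \\ 1 & \text{if } |F \cap S| \geq 2. \end{cases}$$
Put $e_F = \oplus_{S \in {\mathcal F}} \, e_{F,S}$. Let $A_C$ be the closed algebra generated by the $e_F$, and let $\theta_S : A_C \to B(H_S)$ be the contractive homomorphism given by restriction to $H_S$.

\begin{lemma} \label{basic}
The algebra $A_C$ is commutative and semisimple, and has density $\aleph_1$. The net $(e_F)$ is an approximate identity consisting of idempotents of norm $C$.
\end{lemma}

\begin{proof}
Inspecting each summand shows that the $e_F$ are commuting idempotents of norm $C$, and that $e_G e_F = e_F$ when $F \subset G$. So the bounded net $(e_G)$ eventually fixes any given polynomial in the generators without constant term. Hence it is an approximate identity. Each $\theta_S(A_C)$ is spanned by commuting idempotent matrices, and so contains no nonzero quasinilpotent element. Since the $\theta_S$ separate points, $A_C$ is semisimple. Finally, there are $\aleph_1$ generators, and $\Vert e_{\{ i \}} - e_{\{ j \}} \Vert \geq C$ for $i \neq j$.
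\end{proof}

Uncountability enters only through the following finite form of the well known free set lemma.

\begin{lemma} \label{free}
Suppose that for each $i \in \Gamma$ we are given a finite set $R_i \subset \Gamma$. Then for every $n$ there is a set $S \subset \Gamma$ with $n$ elements, such that $R_i \cap S \subset \{ i \}$ for all $i \in S$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is uncountable, there is an $r$ such that $|R_i| \leq r$ for infinitely many $i$. Take $N > n$ such indices, and choose $S$ uniformly at random among the $n$-element subsets of these. The expected number of ordered pairs $(i,j)$ of distinct elements of $S$ with $j \in R_i$ is at most
$$N r \cdot \frac{n(n-1)}{N(N-1)} .$$
For large $N$ this is less than $1$, so some $S$ has no such pair.
\end{proof}

\begin{theorem} \label{nonsep}
We have $\beta(A_C) = \bop(A_C) = C$. In particular, $A_C$ has a bai, but there is no equivalent algebra norm for which it has a cai.
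\end{theorem}

\begin{proof}
By Lemma \ref{basic}, $\beta(A_C) \leq \bop(A_C) \leq C$. Let $\Vert \cdot \Vert'$ be an equivalent algebra norm on $A_C$, with $\Vert a \Vert \leq M \Vert a \Vert'$ say. Suppose that $(v_t)$ is an approximate identity with $\sup_t \Vert v_t \Vert' < C'$. We will show that $C' \geq C$.

Fix $\epsilon \in (0,1)$. For each $i \in \Gamma$ there is a $u_i \in A_C$ with
$$\Vert u_i \Vert' < C' , \qquad \Vert u_i e_{\{ i \}} - e_{\{ i \}} \Vert < \epsilon .$$
Both conditions are open, so we may take $u_i$ to be a polynomial without constant term in finitely many of the $e_F$. Let $R_i$ be the union of the sets $F$ involved. Given $n$, choose $S$ as in Lemma \ref{free}.

If $i \in S$ and $F \subset R_i$, then $F \cap S \subset \{ i \}$, so that $\theta_S(e_F)$ is $0$ or $q_{S,i}$. Hence $\theta_S(u_i) = \lambda_i q_{S,i}$ for a scalar $\lambda_i$. Applying $\theta_S$ to $u_i e_{\{ i \}} - e_{\{ i \}}$ gives $\Vert (\lambda_i - 1) q_{S,i} \Vert < \epsilon$, whence $|\lambda_i| > 1 - \epsilon$. By (\ref{prod}),
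$$(1 - \epsilon)^n C^n \leq \Big\Vert \theta_S \Big( \prod_{i \in S} u_i \Big) \Big\Vert \leq M \Big\Vert \prod_{i \in S} u_i \Big\Vert' \leq M (C')^n .$$
Take $n$th roots, let $n \to \infty$, and then let $\epsilon \to 0$.
\end{proof}

The obstruction here is of a different kind from the one in Sections \ref{jam} and \ref{best}. It cannot be seen on any separable part of the algebra, as our last result shows.

\begin{proposition} \label{local}
Every separable subset of $A_C$ lies in a closed ideal which has a $(2C+1)$-unconditional approximate identity. This ideal is similar to an operator algebra with a cai, by a similarity with condition number at most $18(2C+1)^2$.
\end{proposition}

\begin{proof}
There is a countably infinite $\Gamma_0 \subset \Gamma$ such that the given subset lies in the closed algebra generated by the $e_F$ with $F \subset \Gamma_0$. Let $(F_n)$ be an increasing sequence in ${\mathcal F}$ with union $\Gamma_0$. Then $\{ a \in A_C : e_{F_n} a \to a \}$ is a closed ideal containing the subset, and $(e_{F_n})$ is an approximate identity for it.

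For fixed $S$, the sets $F_n \cap S$ increase with $n$. So the sequence $0, e_{F_1,S}, e_{F_2,S}, \dots$ changes value at most twice. Its nonzero differences, if there are any, are either $1$ alone, or $q_{S,i}$ alone, or $q_{S,i}$ followed by $1 - q_{S,i}$. The sum of their norms is at most $2C+1$. Thus $(e_{F_n})$ is $(2C+1)$-unconditional, and Proposition \ref{simp} gives the similarity.
\end{proof}

\end{document}
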